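# BEYOND THE MONTE CARLO RATE: A CORRECTED STATISTICAL ROMBERG METHOD FOR LIPSCHITZ DIFFUSIONS

Claude

*Autonomous unpublished manuscript*

We consider the computation of $\mathbb Ef(X_T)$, where $X$ is a possibly degenerate $d$-dimensional diffusion with Lipschitz coefficients and $f$ is locally Lipschitz with polynomial growth. For an error $\varepsilon$, the statistical Romberg method takes order $\varepsilon^{-5/2}$ operations at best, and the multilevel Euler method takes $\varepsilon^{-2}(\log\varepsilon)^2$. We construct an estimator which takes $O(\varepsilon^{-2+c/d})$ operations, where $c>0$ is an absolute constant. It needs no ellipticity, no derivatives and no assumption on the bias. The gain $c/d$ in the exponent is optimal up to the value of $c$. We also obtain a centered central limit theorem at this complexity.

**1. Introduction.** Option prices are commonly computed as expectations $\mathbb Ef(X_T)$ of a diffusion. If $X_T$ could be sampled exactly at unit cost, the Monte Carlo method would reach an error $\varepsilon$ in $\varepsilon^{-2}$ operations. Time discretization adds to this cost, and much work has gone into reducing the excess.

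Kebaier [14] used a coarse Euler scheme as a control variate for a fine one. His Theorem 3.2 assumes that the coefficients are $\mathscr C^1$ with bounded derivatives, that $f$ is almost surely differentiable at $X_T$, and that $n^\alpha$ times the bias of the $n$-step scheme converges, for some $\alpha\in[1/2,1]$. It gives a central limit theorem at the scale $\varepsilon=n^{-\alpha}$, with complexity $n^{2\alpha+1/2}$. The multilevel method of Heinrich [12] and Giles [10] lowers the complexity to $\varepsilon^{-2}(\log\varepsilon)^2$, and Ben Alaya and Kebaier [5] proved the corresponding central limit theorem. To our knowledge, this is the best published bound for general Lipschitz data.

More is known under further assumptions. An expansion of the bias saves one logarithm [16]. With smoother data, the antithetic method [11, 6] reaches $\varepsilon^{-2}$, as does the randomization of schemes of higher strong order [21]. Exponents below 2 have been obtained by regression for smooth data [3, 4], by deterministic quadrature for smooth nondegenerate equations [18], and for equations with a fixed nondegenerate diffusion coefficient [20].

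We show that Lipschitz continuity alone is enough to go below the exponent 2. Our estimator satisfies
$$\mathbb E|V_\varepsilon-\mathbb Ef(X_T)|^2=o(\varepsilon^2)\qquad\text{with complexity } O(\varepsilon^{-2+c/d}),$$
all arithmetic and precomputation being counted (Theorem 4.1). In the notation of [14], both the variance and the bias of the limit become zero, while the complexity drops from $n^{2\alpha+1/2}$ to $n^{2\alpha-c\alpha/d}$. A variant has an explicit centered Gaussian limit. A classical lower bound then shows that the optimal exponent $\gamma_d$ satisfies
$$2-\frac4{d+2}\le\gamma_d\le2-\frac cd .$$

The method has three ingredients. First, we add to the Euler scheme an estimate of the conditional mean of its local error. The noise of this estimate is mostly dominated by the covariance that the scheme is missing, so it can be absorbed in a Gaussian correction. Second, we turn Lindeberg's replacement argument into an unbiased estimator of the difference between two such schemes. Third, we compute the coarsest level exactly on a finite Markov chain.

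Several of these devices have precedents. Schemes based on conditional expectations appear in [19]. Gaussian substitutes for small error terms appear in [22, 7, 9] and, in a multilevel setting, in [8]. Hermite control variates are used in [3, 4]. Markov chain approximation is classical [15], and [17] evaluates the coarsest level exactly by means of discrete increments.

Section 2 studies the local error. Section 3 defines the corrected scheme and compares its versions. Section 4 contains the main theorem and the complexity analysis, and Section 5 concludes.

**2. On the local error of the Euler scheme.** Let $W$ be a $q$-dimensional Brownian motion and
$$dX_t=b(X_t)\,dt+\sigma(X_t)\,dW_t,\qquad X_0=x_0\in\mathbb R^d.\tag{1}$$
We assume that, for some $\Lambda,p>0$ and all $x,y$,
$$\begin{gathered}|b(x)-b(y)|+|\sigma(x)-\sigma(y)|\le\Lambda|x-y|,\\ |f(x)-f(y)|\le\Lambda(1+|x|^p+|y|^p)|x-y|,\\ |x_0|+|b(0)|+|\sigma(0)|+|f(0)|\le\Lambda .\end{gathered}\tag{2}$$
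Here $|\cdot|$ is the Euclidean or Hilbert–Schmidt norm.

Complexity is the worst-case number of basic operations on real numbers. These are arithmetic, comparison, rounding, memory access, elementary functions, the normal distribution function, the square root of a $d\times d$ nonnegative matrix, a uniform or normal draw, and an evaluation of $b$, $\sigma$ or $f$.

2.1. *Notation and reductions.* The letter $C$ denotes constants depending only on $d,q,T,\Lambda,p$, and $\varepsilon$ is assumed small in terms of these quantities. The letter $a$ denotes *absolute* constants. Both may change from line to line. We fix an absolute integer $a_0\ge8$, large compared with the finitely many constants $a$ below, none of which depends on $a_0$.

Let $\theta$ be the largest power of $1/2$ not exceeding $\varepsilon^{1/(54a_0d)}$, and set
$$\rho=\theta^4,\quad M=\theta^{-7},\quad H=\rho^2,\quad h_0=\theta^{a_0},\quad \kappa=\lceil17\log(1/\theta)\rceil,\quad A=e^{(\log(1/\varepsilon))^{2/3}}.$$
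The final gain comes from the identity $M\rho^2=\theta$. We write $u\preceq v$ for $u\le CA^Cv$. Every power of $\log(1/\varepsilon)$ is $o(A)$, and every power of $A$ is $o(\theta^{-1/4})$.

We use three standard facts. For linear maps $B,B'$ from $\mathbb R^d$ to a Hilbert space, the Araki–Yamagami inequality [1] states that
$$|(B^*B)^{1/2}-(B'^*B')^{1/2}|\le\sqrt2\,|B-B'|.\tag{3}$$
For nonnegative matrices and $t\ge0$, monotonicity of the square root gives
$$B\le B'+tI\quad\Longrightarrow\quad B^{1/2}\le B'^{1/2}+\sqrt t\,I.\tag{4}$$
Finally, a polynomial $P$ of degree at most $n$ in Gaussian variables satisfies $\|P\|_r\le(r-1)^{n/2}\|P\|_2$ for $r\ge2$ (hypercontractivity; see [13], Chapter 5).

By rescaling time we take $T=1$. By (3), $(\sigma\sigma^\top)^{1/2}$ is Lipschitz. It gives the same law for $X$ as $\sigma$ does, so we take $q=d$.

Next we multiply $b,\sigma,f$ by $\min(1,(2-|x|/A)_+)$. This preserves (2), with $C$ in place of $\Lambda$. The process $\log(1+|X_t|^2)$ has bounded Itô coefficients, so
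$$\mathbb P\Big(\sup_t|X_t|\ge A\Big)\le Ce^{-(\log A)^2/C},$$
which is smaller than every power of $\varepsilon$. The truncation therefore changes $\mathbb Ef(X_1)$, and $X_1$ in $L^1$, by $O(\varepsilon^2)$. From now on $b$ and $\sigma$ are $C$-Lipschitz, are bounded by $CA$ and vanish for $|x|\ge2A$. The function $f$ is bounded and $CA^p$-Lipschitz.

2.2. *The conditional mean.* For a Borel map $g:\mathbb R^d\to\mathbb R^{d\times d}$, put $\|g\|_*=\sup_v|g(v)|/(1+|v|)$. When this is finite, define
$$R_g=\int_0^1g(W_s)\,dW_s,\qquad F_g(w)=\mathbb E(R_g\mid W_1=w),$$
$$Q(g)=\operatorname{Cov}(R_g),\qquad \Gamma(g)=\operatorname{Cov}(R_g-F_g(W_1)).$$
For a suitable $g$, the integral $R_g$ will be the leading error of one Euler step. Applying (3) to the maps $v\mapsto\big(v\cdot(R_{g_j}-F_{g_j}(W_1))\big)_j$ gives
$$\Big|\Big(\sum_j\Gamma(g_j)\Big)^{1/2}-\Big(\sum_j\Gamma(g'_j)\Big)^{1/2}\Big|^2\le C\sum_j\|g_j-g_j'\|_*^2.\tag{5}$$

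Throughout, a triple $(w,U,Z)$ consists of independent variables, with $w,Z$ standard normal in $\mathbb R^d$ and $U$ uniform on $[0,1]$. For a matrix-valued or row-valued function $\psi(s,v)$ of polynomial growth, set
$$Y_\psi(w,U,Z)=2\,\psi\big(s,\;sw+U\sqrt s\,Z\big)\,\big(Uw-\sqrt s\,Z\big),\qquad s=1-U^2.$$
We write $P_t$ for the heat semigroup and $\mu_s$ for the law of $W_s$.

LEMMA 2.1. *We have*
$$\mathbb E(Y_\psi\mid w)=\mathbb E\Big(\int_0^1\psi(s,W_s)\,dW_s\,\Big|\,W_1=w\Big),\qquad \mathbb E|Y_\psi|^2=2\int_0^1\frac{\|\psi(s,\cdot)\|_{\mu_s}^2}{\sqrt{1-s}}\,ds,$$
*where $\|\cdot\|_{\mu_s}$ is the norm of $L^2(\mu_s)$. In particular, $|F_g(w)|\le C\|g\|_*(1+|w|)^2$.*

PROOF. Given $U$, the vectors $V=sw+U\sqrt sZ$ and $N=Uw-\sqrt sZ$ are independent with laws $\mu_s$ and $\mu_1$, and $w=V+UN$. The variable $s$ has density $1/(2\sqrt{1-s})$. This gives the second formula.

For a test function $\phi$, integration by parts in $N$ gives
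$$\mathbb E[\phi(w)Y_\psi]=\mathbb E[2U\psi(s,V)\nabla\phi(w)]=\int_0^1\mathbb E[\psi(s,W_s)\nabla P_{1-s}\phi(W_s)]\,ds.$$
By the Itô isometry, the right side is $\mathbb E[\phi(W_1)\int_0^1\psi\,dW]$. □

Recall two properties of Hermite expansions. The operator $P_t$ maps the Hermite space of degree $n$ for $\mu_{s+t}$ to that for $\mu_s$, and multiplies squared norms by $(s/(s+t))^n$. If $\phi=\sum\phi_n$ is the expansion for $\mu_1$, then $\nabla P_{1-s}\phi_n$ has Hermite degree $n-1$ for $\mu_s$, and
$$\|\nabla P_{1-s}\phi\|_{\mu_s}^2=\sum_nns^{n-1}\|\phi_n\|_{\mu_1}^2.\tag{6}$$

The next lemma says that if $R_g$ is nearly a function of $W_1$, then it is nearly a polynomial in $W_1$ of degree $\kappa$.

LEMMA 2.2. *Let $g$ be row-valued with $\|g\|_*\le1$, and let $F^>$ be the part of $F_g$ of Hermite degree greater than $\kappa$. Then*
$$\|F^>\|_{\mu_1}^2\le C\big(\sqrt{\Gamma(g)}+\theta^2\big).$$

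PROOF. Write $F=F_g$ and $\Gamma=\Gamma(g)$. Since $F(W_1)=\int_0^1\nabla P_{1-s}F(W_s)\cdot dW_s$, we have
$$\Gamma=\int_0^1\|g-\nabla P_{1-s}F\|_{\mu_s}^2\,ds.$$
Choose $s_0\in[2/3,3/4]$ such that $\phi=\nabla P_{1-s_0}F$ satisfies $\|g-\phi\|_{\mu_{s_0}}^2\le12\Gamma$. We have $\phi=P_{1/8}\tilde\phi$ with $\tilde\phi=\nabla P_{7/8-s_0}F$. By Lemma 2.1, both $\phi$ and $\tilde\phi$ are bounded by $C(1+|v|)^2$.

Let $s\in[s_0,1]$, and identify each $\mu_s$ with its density. Since $\mu_s^2/\mu_{s_0}\le Ce^{-|v|^2/4}$, the Cauchy–Schwarz inequality gives
$$\|g-\phi\|_{\mu_s}^2\le\|g-\phi\|_{\mu_{s_0}}\Big(\int|g-\phi|^2\frac{\mu_s^2}{\mu_{s_0}}\,dv\Big)^{1/2}\le C\sqrt\Gamma .$$
Since $\phi=P_{1/8}\tilde\phi$, the part of $\phi$ of degree at least $\kappa$ for $\mu_s$ has norm at most $C(8/9)^{\kappa/2}\le C\theta$.

Put $\phi_s^>=\nabla P_{1-s}F^>$, which has only components of degree at least $\kappa$. By the Itô isometry,
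$$\|F^>\|_{\mu_1}^2=\mathbb E[R_gF^>(W_1)]=\int_0^1\langle g,\phi_s^>\rangle_{\mu_s}\,ds.$$
For $s\ge s_0$, the integrand is at most $C(\Gamma^{1/4}+\theta)\|\phi^>_s\|_{\mu_s}$. By (6),
$$\int_0^1\|\phi_s^>\|_{\mu_s}^2ds=\|F^>\|^2_{\mu_1},\qquad\int_0^{s_0}\|\phi_s^>\|_{\mu_s}^2ds\le(3/4)^\kappa\|F^>\|^2_{\mu_1}\le\theta^2\|F^>\|^2_{\mu_1}.$$
Hence $\|F^>\|^2_{\mu_1}\le C(\Gamma^{1/4}+\theta)\|F^>\|_{\mu_1}$. □

2.3. *Estimating the conditional mean.* Let $\mathcal H_\alpha$, $1\le|\alpha|\le\kappa$, be the orthonormal Hermite polynomials for $\mu_1$, and let $\psi_\alpha(s,\cdot)=(\nabla P_{1-s}\mathcal H_\alpha)^\top$. These are explicit polynomials, and $\mathbb E(Y_{\psi_\alpha}\mid w)=\mathcal H_\alpha(w)$ by Lemma 2.1. Using fresh independent variables, define
$$\hat c_\alpha=\frac1M\sum_{i=1}^MY_g(w_i',U_i',Z_i')\,\mathcal H_\alpha(w_i'),$$
$$\hat F_g(w)=\frac1M\sum_{i=1}^M\Big[Y_g(w,U_i,Z_i)-\sum_\alpha\hat c_\alpha\big(Y_{\psi_\alpha}(w,U_i,Z_i)-\mathcal H_\alpha(w)\big)\Big].$$
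This estimator is linear in $g$, takes $\preceq M$ operations and satisfies $\mathbb E(\hat F_g(w)\mid w)=F_g(w)$. Let $\Xi(g)$ be the covariance of $\hat F_g(w)-F_g(w)$.

PROPOSITION 2.1. *We have*
$$\Xi(g)\le C\rho\,\Gamma(g)+C\kappa^{d+3}\rho^2\|g\|_*^2\,I,$$
$$\|\hat F_g(w)\|_2\le C\|g\|_*,\qquad\|\hat F_g(w)\|_{24}\le C\theta^{-a}\|g\|_* .$$

PROOF. Replacing $g$ by $v^\top g/\|g\|_*$ for a unit vector $v$, we may assume that $g$ is a row with $\|g\|_*\le1$. Let $c_\alpha=\mathbb E\hat c_\alpha$, which are the Hermite coefficients of $F_g$. Put $\psi=\sum c_\alpha\psi_\alpha$ and $\hat\psi=\sum\hat c_\alpha\psi_\alpha$. Conditioning on $w$ and the $\hat c_\alpha$, we get
$$\Xi(g)\le\frac2M\big(\mathbb E|Y_{g-\psi}|^2+\mathbb E|Y_{\psi-\hat\psi}|^2\big).$$

Let $e(s)=\|g-\psi(s,\cdot)\|_{\mu_s}^2$. Then $e(s)\le C\kappa$ by (6), and Lemma 2.2 gives
$$\int_0^1e(s)\,ds=\Gamma(g)+\|F^>\|^2_{\mu_1}\le C\big(\sqrt{\Gamma(g)}+\theta^2\big).$$
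Splitting the integral of Lemma 2.1 at $s=1-\theta^2$, we obtain
$$\mathbb E|Y_{g-\psi}|^2\le C\big(\theta^{-1}\sqrt{\Gamma(g)}+\kappa\theta\big)\le C\big(\theta^{-3}\Gamma(g)+\kappa\theta\big).$$

The three-term recurrence for Hermite polynomials gives
$$\operatorname{Var}\hat c_\alpha\le\frac CM\,\mathbb E[(1+|w|)^4\mathcal H_\alpha(w)^2]\le\frac{C\kappa^2}M.$$
By Lemma 2.1 and (6), $\mathbb E|Y_{\psi-\hat\psi}|^2\le4\kappa\sum_\alpha\operatorname{Var}\hat c_\alpha\le C\kappa^{d+3}\theta$. Since $M=\theta^{-7}$, the first bound follows, and it implies the second.

Given $U$, both $\mathcal H_\alpha(w)$ and $Y_{\psi_\alpha}$ are Gaussian polynomials of degree at most $\kappa$, with $L^2$ norm at most $2\sqrt\kappa$. Hypercontractivity in $L^{72}$ and Hölder's inequality give $\|\hat F_g(w)\|_{24}\le C\kappa^{d+1}71^\kappa\le C\theta^{-a}$. □

An ordinary average of $M$ samples has error covariance of order $1/M$. Apart from a small multiple of $\Gamma(g)$, we have obtained $\rho^2=\theta/M$.

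**3. The corrected Euler scheme.** Let $h=2^{-\ell}h_0$ for an integer $\ell\ge0$. We group the time steps into blocks of length $H$, each containing $K=H/h$ steps. Put
$$\tau=A^2\rho\sqrt h,\qquad\nu=\tau\sqrt H,\qquad g_y(v)=g^h_y(v)=\sqrt h\,\big(\sigma(y+\sqrt h\,\sigma(y)v)-\sigma(y)\big).$$
Then $Ah\le A\sqrt{hH}\le\tau$, and
$$\|g_y\|_*\le CAh,\qquad\|g_y-g_{y'}\|_*\le C\sqrt h\,|y-y'|.\tag{7}$$

3.1. *Definition and first estimates.* A *rule* computes a vector $\xi$ from $y$, $w$ and private random variables, in $\preceq M$ operations. It is *admissible* if the following hold for every $y$, with $w$ standard normal.

(R1) $\mathbb E(\xi\mid w)=F_{g_y}(w)$.

(R2) $\|\xi\|_{24}\le C\theta^{-a}h$.

(R3) $Q(g_y)-\mathbb E\xi\xi^\top=\mathbb E(\Gamma^\xi-\Xi^\xi)$, where $\Gamma^\xi,\Xi^\xi$ are functions of the same variables as $\xi$ with
$$0\le\Gamma^\xi\le CA^2h^2I,\qquad0\le\Xi^\xi\le C\rho\,\Gamma^\xi+\tfrac14\tau^2hI.$$

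The algorithm never computes $\Gamma^\xi$ or $\Xi^\xi$. By Proposition 2.1 and (7), the *basic rule* $\xi=\hat F_{g_y}(w)$ is admissible, with $\Gamma^\xi=\Gamma(g_y)$ and $\Xi^\xi=\Xi(g_y)$.

A block started at $x$ uses independent triples $(w_k,U_k,Z_k)$, $0\le k<K$, and an independent standard normal vector $G$. Starting from $y_0=x$, it runs the predictor
$$y_{k+1}=y_k+h\,b\big(y_k+\sqrt{hU_k}\,\sigma(y_k)Z_k\big)+\sqrt h\,\sigma(y_k)w_k .\tag{8}$$
It computes $\xi_k$ from $(y_k,w_k)$ by the rule, and returns
$$x^+=y_K+\sum_k\xi_k+\Sigma(D)^{1/2}G,\tag{9}$$
where
$$D=\sum_k\big[(g_{y_k}g_{y_k}^\top)(\sqrt{U_k}Z_k)-\xi_k\xi_k^\top\big],\qquad\Sigma(D)=(D+\nu^2I)_++\nu^2I .$$
The subscript $+$ denotes the positive part of a symmetric matrix. Note that the corrections $\xi_k$ do not affect the predictor inside the block.

Let $X^{h,\xi}$ be the result of $1/H$ blocks started at $x_0$. We write $X^h$ when the rule is the basic one. A sample takes $\preceq M/h$ operations.

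LEMMA 3.1. *Consider a block in which each step uses some admissible rule. Put $\Gamma=\sum_k\Gamma_k^\xi$ and $\mathcal M=D-\sum_k(\Gamma_k^\xi-\Xi_k^\xi)$. Then*
$$\|\mathcal M\|_{12}\le C\theta^{-a}\sqrt h\,\nu^2,\qquad D\ge\mathcal M-\tfrac14\nu^2I,\qquad\|\Sigma(D)^{1/2}-\Gamma^{1/2}\|_2\le C\nu .$$

PROOF. Since $\mathbb E(gg^\top)(\sqrt UZ)=Q(g)$, condition (R3) shows that $\mathcal M$ is a sum of $K\le1/h$ martingale differences. By (R2), each has $L^{12}$ norm at most $C\theta^{-a}h^2$. Burkholder's inequality and $\nu^2\ge\theta^{16}h$ give the first bound. The second follows from (R3) and $K\tau^2h=\nu^2$.

Let $t=\nu^2+|\mathcal M|$. As $a_0$ is large, $\mathbb Et\le2\nu^2$. By (R3),
$$(1-C\rho)\Gamma-tI\le D\le\Gamma+tI.$$
In particular $D\ge-tI$, so $D\le\Sigma(D)\le\Gamma+4tI$. Now (4) gives
$$\sqrt{1-C\rho}\;\Gamma^{1/2}-\sqrt t\,I\le\Sigma(D)^{1/2}\le\Gamma^{1/2}+2\sqrt t\,I.$$
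We conclude because $\rho|\Gamma^{1/2}|\le C\rho A\sqrt{hH}\le C\nu$. □

We shall use the usual mean-square stability argument. Let two chains advance block by block with fresh randomness. Suppose that, from any two points at distance $e$, the increment $J$ of their difference satisfies
$$|\mathbb EJ|\le CH(e+t),\qquad\|J\|_2\le C\sqrt H\,(e+t).\tag{10}$$
Then the mean squared distance after the block is at most $(1+CH)e^2+CHt^2$. After at most $1/H$ blocks, the $L^2$ distance is therefore at most $C(e_0+t)$, where $e_0$ is the initial distance. The constants in (10) must not contain $A$, and they will not.

LEMMA 3.2. *Let $X$ solve (1) from $x'$, with Brownian increments $\sqrt h\,w_k$. The predictor started at $x$ satisfies*
$$\max_{k\le K}\|y_k-X_{kh}\|_2\le C\big(|x-x'|+A\sqrt{hH}\big).\tag{11}$$
*For an admissible rule, after at most $1/H$ blocks the scheme is within $C(|x-x'|+\theta^{-a}\sqrt h)$ of $X$ in $L^2$.*

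PROOF. During step $k$, the coefficients of the two processes differ in $L^2$ by at most $C(\|y_k-X_{kh}\|_2+A\sqrt h)$. The Itô isometry and Gronwall's lemma give (11).

The last two terms of (9) are centered. By (R2) and Lemma 3.1, their $L^2$ norm is at most $C\theta^{-a}\sqrt{hH}$. Hence (10) holds with $t=\theta^{-a}\sqrt h$. □

3.2. *Changing the rule.*

PROPOSITION 3.1. *Let $\xi,\zeta$ be admissible rules for the step $h$. In $\preceq M/h$ operations one can simulate a variable $\Delta^h(\xi,\zeta)$ such that*
$$\mathbb E\Delta^h(\xi,\zeta)=\mathbb Ef(X^{h,\xi})-\mathbb Ef(X^{h,\zeta}),\qquad\|\Delta^h(\xi,\zeta)\|_2\preceq\tau .$$

PROOF. Let $n=1/h$. Let $X^{(j)}$ be the scheme which uses the rule $\xi$ in the first $j$ steps and $\zeta$ in the others. The required mean is
$$\sum_{j=1}^n\big[\mathbb Ef(X^{(j)})-\mathbb Ef(X^{(j-1)})\big].$$

*Construction.* Fix $j$ and consider the block containing the $j$th step. Let $\mathcal G$ be generated by all the variables used up to the end of this block, except its vector $G$ and the private variables of the $j$th step. Let $z_0$ and $D_0$ be the values of $y_K+\sum\xi_k$ and of $D$ when the $j$th correction is set to zero. They are $\mathcal G$-measurable.

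If that correction equals $v$, the output of the block has the density $p_v$ of $\mathcal N(z_0+v,\Sigma(D_0-vv^\top))$. Write $\xi,\zeta$ for the values of the two rules at the $j$th step, and put $\Sigma_0=\Sigma(D_0)$. Define
$$r(z)=p_\xi(z)-p_\zeta(z)-(\xi-\zeta)\cdot\Sigma_0^{-1}(z-z_0)\,p_0(z),\qquad\pi=\tfrac13(p_0+p_\xi+p_\zeta).$$

Let $X^z$ be the result of running the remaining blocks from $z$ with the rule $\zeta$, and let $u(z)=\mathbb Ef(X^z)$. By (R1), $\mathbb E(\xi-\zeta\mid\mathcal G)=0$. Also $\int r=0$. Therefore
$$\mathbb Ef(X^{(j)})-\mathbb Ef(X^{(j-1)})=\mathbb E\int\big(u(z)-u(z_0)\big)\,r(z)\,dz .$$
Draw $j$ uniformly and $z$ with density $\pi$. Simulate $X^z$ and $X^{z_0}$ with the same fresh variables, and set
$$\Delta^h(\xi,\zeta)=n\,\frac{r(z)}{\pi(z)}\,\big(f(X^z)-f(X^{z_0})\big).$$
This variable has the stated mean and cost.

*Second moment.* Fix $j$ again and let $\beta=(|\xi|+|\zeta|)/\nu$. By (R2), $\|\beta\|_{12}\le C\theta^{-a}\sqrt h$. Since $\Sigma_0\ge\nu^2I$ and $p_0,p_\xi,p_\zeta\le3\pi$, we always have
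$$\int(r/\pi)^4\pi\le C(1+\beta^4).\tag{12}$$

Take $\mathcal M$ from Lemma 3.1 for this block of $X^{(j)}$, and consider the event $\{\beta\le1/4,\ |\mathcal M|\le\nu^2/2\}$. On this event $D_0\ge-\frac34\nu^2I$. Hence $\Sigma(D_0-vv^\top)=\Sigma_0-vv^\top$ for $v=\xi,\zeta$.

Let $t=|\Sigma_0^{-1/2}v|\le\beta$, and let $x$ be the coordinate of $\Sigma_0^{-1/2}(z-z_0)$ in the direction of $\Sigma_0^{-1/2}v$. Then $p_v/p_0$ is the density of $\mathcal N(t,1-t^2)$ relative to $\mathcal N(0,1)$, evaluated at $x$. Mehler's formula gives
$$\frac{p_v}{p_0}=\sum_{m\ge0}t^m\,\mathcal H_m(1)\,\mathcal H_m(x).$$
The first two terms add up to $1+v\cdot\Sigma_0^{-1}(z-z_0)$. The third vanishes because $\mathcal H_2(1)=0$. The numbers $\mathcal H_m(1)$ are bounded (Cramér's inequality), and $\|\mathcal H_m\|_4\le3^{m/2}$. So the remaining sum has norm at most $C\beta^3$ in $L^4(p_0)$. On this event, therefore,
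$$\int(r/\pi)^4\pi\le27\int(r/p_0)^4p_0\le C\beta^{12}.$$
Using (12) on the complement, and then Lemma 3.1, we obtain
$$\mathbb E\,(r(z)/\pi(z))^4\le C\,\mathbb E\beta^{12}+C\,\mathbb P(|\mathcal M|>\nu^2/2)\le C\theta^{-a}h^6 .$$

By (R2) and (7), $\|z-z_0\|_4\le C\theta^{-a}\sqrt h$. Given everything drawn so far, Lemma 3.2 bounds the $L^2$ norm of $X^z-X^{z_0}$ by $C(|z-z_0|+\theta^{-a}\sqrt h)$. The Cauchy–Schwarz inequality now gives
$$\|\Delta^h(\xi,\zeta)\|_2\preceq\theta^{-a}\,n\,h^{3/2}\,h^{1/2}=\theta^{-a}h .$$
This is at most $\tau$, since $h\le\theta^{a_0}$ and $a_0$ is large. □

3.3. *Halving the step.* We define a rule for the step $h$ which imitates two steps of size $h/2$. Given $y$ and $w$, draw a private standard normal vector $w'$ and put
$$w^1=\frac{w+w'}{\sqrt2},\qquad w^2=\frac{w-w'}{\sqrt2},\qquad\tilde y^1=y,\qquad\tilde y^2=y+\sqrt{h/2}\,\sigma(y)w^1,$$
$$g^i(v)=\sqrt{h/2}\,\big(\sigma(\tilde y^i+\sqrt{h/2}\,\sigma(y)v)-\sigma(\tilde y^i)\big),\qquad i=1,2 .$$
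The *split rule*, with two independent estimators, is
$$\xi^{\rm s}=\hat F_{g^1}(w^1)+\sqrt{h/2}\,\big(\sigma(\tilde y^2)-\sigma(y)\big)w^2+\hat F_{g^2}(w^2).\tag{13}$$

PROPOSITION 3.2. *The split rule is admissible. One can simulate $X^{h,\xi^{\rm s}}$ and $X^{h/2}$ jointly, in $\preceq M/h$ operations, so that $\|X^{h,\xi^{\rm s}}-X^{h/2}\|_2\le C\tau$.*

PROOF. Cut the integral $R_{g_y}$ at time $1/2$ and rescale both halves, so that $w^1,w^2$ are the normalized half increments. The result is (13) with each $\hat F_{g^i}(w^i)$ replaced by the integral $R_{g^i}$ over the corresponding half. Hence $\xi^{\rm s}$ and $R_{g_y}$ have the same conditional mean given $(w^1,w^2)$, which proves (R1).

In both variables, the fluctuations of the two halves around this mean are orthogonal. This gives (R3) with
$$\Gamma^\xi=\Gamma(g^1)+\Gamma(g^2),\qquad\Xi^\xi=\Xi(g^1)+\Xi(g^2).$$
The inequalities in (R2) and (R3) follow from Proposition 2.1, since $\|g^i\|_*\le CAh$.

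To couple the schemes, let the fine one use the same half increments, the same private variables in the estimators $\hat F$ and the same vector $G$. Its pairs $(U,Z)$ are drawn independently.

Consider one block, with starting points at distance $e$. Index the half steps by $j$. Denote the quantities above by $w^{(j)},\tilde y_j,g_{(j)}$, and the fine predictor by $y'_j$. Comparing both predictors with one solution of (1) through (11), we get
$$\|\tilde y_j-y_j'\|_2\le C(e+\tau).$$
If the half step $j$ lies in the step $k$, then $\|\tilde y_j-y_k\|_2\le CA\sqrt h$. It follows that
$$\mathbb E\|g_{(j)}-g^{h/2}_{y_j'}\|_*^2\le Ch(e+\tau)^2.\tag{14}$$

By (8), (9) and (13), the increment $J$ of the difference is the difference of the drifts, plus
$$\sum_j\sqrt{h/2}\,\big(\sigma(\tilde y_j)-\sigma(y'_j)\big)w^{(j)}+\sum_j\hat F_{g_{(j)}-g^{h/2}_{y'_j}}(w^{(j)})+\big(\Sigma^{1/2}-\Sigma'^{1/2}\big)G .$$
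Here $\Sigma,\Sigma'$ are the matrices in (9) for the two schemes. These three terms are centered, and each has $L^2$ norm at most $C\sqrt H(e+\tau)$. For the first two, use orthogonality, (14) and Proposition 2.1. For the third, use Lemma 3.1 for both schemes, then (5) and (14).

The difference of the drifts has $L^2$ norm at most $CH(e+A\sqrt h)\le C\sqrt H(e+\tau)$. To bound its mean, note that the coarse drift of step $k$ has expectation
$$\frac h2\sum_j\mathbb E\,b\big(\tilde y_j+\sqrt{hU/2}\,\sigma(y_k)Z\big),$$
where the sum runs over its two half steps and $(U,Z)$ is fresh. The fine drift has the same expression with $y'_j,\sigma(y'_j)$ in place of $\tilde y_j,\sigma(y_k)$. So the means differ by at most $CH(e+\tau)$ over the block. Thus (10) holds with $t=\tau$. □

3.4. *A finite Markov chain.* In this subsection $h=h_0$ and $\delta=h^6$. Let $[y]$ be a nearest point to $y$ in $\delta\mathbb Z^d$. A bar over a uniform or normal variable denotes rounding to multiples of $\delta$, normal coordinates being first clipped to $[-A,A]$. The error of this operation is $O(\delta)$ in every $L^r$.

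For lattice points $y$ and rounded values $\bar w$, we tabulate the finite sums
$$\bar F(y,\bar w)=\mathbb E\big(Y_{g_y}(\bar w,\bar U,\bar Z)\mid\bar w\big),$$
$$\bar\Gamma(y)=\Big(\mathbb E(g_yg_y^\top)(\sqrt{\bar U}\bar Z)-\mathbb E(\bar F\bar F^\top)(y,\bar w)\Big)_++\tau^2hI .$$
Only $|y|<2A$ needs storage, since $g_y=0$ elsewhere. The *table rule*, with a private pair $(U,Z)$, is
$$\xi^{\rm t}=\bar F([y],\bar w)+Y_{g_y}(w,U,Z)-Y_{g_{[y]}}(\bar w,\bar U,\bar Z).$$

We also define a chain on the lattice, started at $[x_0]$. A block begins with $\bar y_0$ equal to the current state and $\bar S_0=0$. With independent standard normal vectors $G_k$, it runs
$$\bar y_{k+1}=\big[\bar y_k+h\,b\big(\bar y_k+\sqrt{h\bar U_k}\,\sigma(\bar y_k)\bar Z_k\big)+\sqrt h\,\sigma(\bar y_k)\bar w_k\big],$$
$$\bar S_{k+1}=\big[\bar S_k+\bar F(\bar y_k,\bar w_k)+\bar\Gamma(\bar y_k)^{1/2}\bar G_k\big],$$
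and returns $\bar y_K+\bar S_K$. Let $\bar X$ be the state after $1/H$ blocks.

PROPOSITION 3.3. *The tables and the exact law of $\bar X$ can be computed in $\preceq\varepsilon^{-1}$ operations. The table rule is admissible. One can simulate $X^{h,\xi^{\rm t}}$ and $\bar X$ jointly, in $\preceq M/h$ operations, so that $\|X^{h,\xi^{\rm t}}-\bar X\|_2\le C\tau$.*

PROOF. All increments are $\preceq1$ and there are $1/h$ steps. So each coordinate of $(\bar y_k,\bar S_k)$ takes $\preceq\delta^{-2}$ values. The noise of one step takes $\preceq\delta^{-3d-1}$ values, with known probabilities. Building the tables and propagating the law of $(\bar y_k,\bar S_k)$ therefore takes
$$\preceq h^{-1}\delta^{-7d-1}\le\delta^{-9d}=\theta^{-54a_0d}\le C\varepsilon^{-1}$$
operations.

Condition (R1) holds by construction. The map $g_y$ is $CAh$-Lipschitz, and $U\mapsto\sqrt{1-U^2}$ is Hölder of order $1/2$. Together with (7), this bounds the difference of the two $Y$ terms in $\xi^{\rm t}$ by $C\sqrt\delta=Ch^3$ in $L^{24}$. Taking its conditional mean given $w$, we deduce that
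$$\|\bar F([y],\bar w)-F_{g_y}(w)\|_{24}+\|\xi^{\rm t}-F_{g_y}(w)\|_{24}\le Ch^3.\tag{15}$$
Since $h^3\le A^{-4}\tau^2h$, this proves (R2) and (R3), with $\Gamma^\xi=\Gamma(g_y)$ and $\Xi^\xi=\operatorname{Cov}(\xi^{\rm t}-F_{g_y}(w))$. The same estimates give, for lattice points $y$,
$$|\bar\Gamma(y)-\Gamma(g_y)|\le C\tau^2h.\tag{16}$$

Drive both chains with the same triples $(w_k,U_k,Z_k)$. Put $\bar\Sigma=\sum_k\bar\Gamma(\bar y_k)$, and in (9) use
$$G=\bar\Sigma^{-1/2}\sum_k\bar\Gamma(\bar y_k)^{1/2}G_k .$$
Given the past, the triples and the private variables, this vector is standard normal. So $X^{h,\xi^{\rm t}}$ has the correct law.

Consider one block, with starting points at distance $e$. Rounding perturbs each step by $O(h^3)$ in $L^2$, so Gronwall's lemma gives $\|y_k-\bar y_k\|_2\le C(e+\tau)$. By (15), up to an error $O(Kh^3)=O(H\tau)$ in $L^2$, the increment $J$ is a drift difference of norm at most $CH(e+\tau)$, plus
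$$\sum_k\sqrt h\,\big(\sigma(y_k)-\sigma(\bar y_k)\big)w_k+\sum_kF_{g_{y_k}-g_{\bar y_k}}(w_k)+\big(\Sigma(D)^{1/2}-\bar\Sigma^{1/2}\big)G .$$
These terms are centered. The first two have norm at most $C\sqrt H(e+\tau)$ by orthogonality and (7).

For the third, Lemma 3.1 places $\Sigma(D)^{1/2}$ within $C\nu$ of $(\sum\Gamma(g_{y_k}))^{1/2}$. By (16) and (4), $\bar\Sigma^{1/2}$ is within $C\nu$ of $(\sum\Gamma(g_{\bar y_k}))^{1/2}$. Then (5) and (7) give the same bound $C\sqrt H(e+\tau)$. Thus (10) holds with $t=\tau$, and the initial distance is $O(\delta)$. □

**4. The corrected statistical Romberg method.** Put $h_\ell=2^{-\ell}h_0$. Using the couplings of Propositions 3.2 and 3.3, and writing $\xi^{\rm b}$ for the basic rule, define
$$\Delta_0=f(X^{h_0,\xi^{\rm t}})-f(\bar X)+\Delta^{h_0}(\xi^{\rm b},\xi^{\rm t}),$$
$$\Delta_\ell=f(X^{h_\ell})-f(X^{h_{\ell-1},\xi^{\rm s}})+\Delta^{h_{\ell-1}}(\xi^{\rm s},\xi^{\rm b}),\qquad\ell\ge1 .$$
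Let $L$ be the first index with $\rho^2h_L\le\theta^{1/2}\varepsilon^2$, and let $N_\ell=\lceil\varepsilon^{-2}\theta^{-1/2}\rho^2h_\ell\rceil$. With independent copies $\Delta_{\ell,i}$, the estimator is
$$V_\varepsilon=\mathbb Ef(\bar X)+\sum_{\ell=0}^L\frac1{N_\ell}\sum_{i=1}^{N_\ell}\Delta_{\ell,i},$$
where the first term is computed exactly.

To obtain an explicit limit law, we also consider a deliberately coarser control variate. Let $\lambda=\varepsilon\sqrt{N_0}$, and let $\eta$ be an independent uniform vector in $\{-1,1\}^d$. Define $V'_\varepsilon$ by replacing $f(\bar X)$ with $f(\bar X+\lambda\eta)$, both in the first term and in $\Delta_0$. This change only serves to make one known term dominate the error; $V_\varepsilon$ is the more accurate estimator.

4.1. *Error bound and central limit theorem.* In the statement, $X$ and $f$ are the original, untruncated objects.

THEOREM 4.1. *There is an absolute constant $c>0$ such that the following holds under assumption (2), for small $\varepsilon$.*

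(i) *The estimator $V_\varepsilon$ has complexity at most $C\varepsilon^{-2+c/d}$, and*
$$\mathbb E|V_\varepsilon-\mathbb Ef(X_T)|^2\le C\varepsilon^{2+c/d}.$$

(ii) *The estimator $V'_\varepsilon$ obeys the same complexity bound. If $f$ is almost surely differentiable at $X_T$, then, as $\varepsilon\to0$,*
$$\varepsilon^{-1}\big(V'_\varepsilon-\mathbb Ef(X_T)\big)\Longrightarrow\mathcal N\big(0,\ \mathbb E|\nabla f(X_T)|^2\big).$$

PROOF. (i) By Propositions 3.1–3.3, a sample of $\Delta_\ell$ takes $\preceq M/h_\ell$ operations, and
$$\|\Delta_\ell\|_2\preceq\rho\sqrt{h_\ell},\qquad\mathbb Ef(\bar X)+\sum_{\ell=0}^m\mathbb E\Delta_\ell=\mathbb Ef(X^{h_m}).$$
For fixed $\varepsilon$, Lemma 3.2 shows that $\mathbb Ef(X^{h_m})\to\mathbb Ef(X_1)$ as $m\to\infty$. Summing the geometric tail gives
$$|\mathbb Ef(X^{h_L})-\mathbb Ef(X_1)|\preceq\rho\sqrt{h_L},\qquad|\mathbb Ef(\bar X)-\mathbb Ef(X_1)|\preceq\rho\sqrt{h_0}.\tag{17}$$

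We have $L\le C\log(1/\varepsilon)$, and the truncation error is $O(\varepsilon^2)$. So the mean squared error is
$$\preceq\varepsilon^4+\rho^2h_L+\sum_{\ell\le L}\frac{\rho^2h_\ell}{N_\ell}\preceq\theta^{1/2}\varepsilon^2 .$$
Since $M\rho^2=\theta$ and $\rho^2h_L>\theta^{1/2}\varepsilon^2/2$, the complexity is
$$\preceq\varepsilon^{-1}+\sum_{\ell\le L}\frac{N_\ell M}{h_\ell}\preceq\varepsilon^{-1}+\varepsilon^{-2}\theta^{-1/2}M\rho^2\preceq\theta^{1/2}\varepsilon^{-2}.$$
Finally, $A^C\theta^{1/2}\le C\theta^{1/4}\le C\varepsilon^{c/d}$ with $c=1/(216a_0)$.

(ii) The modification multiplies the cost of the first term by at most $C2^d$, so the complexity bound is unchanged. Write $f_A$ for the truncated payoff, and let $\chi=\lambda^{-1}(f_A(\bar X+\lambda\eta)-f_A(\bar X))$. Then
$$\varepsilon^{-1}(V'_\varepsilon-V_\varepsilon)=-N_0^{-1/2}\sum_{i=1}^{N_0}(\chi_i-\mathbb E\chi),\tag{18}$$
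with independent copies $\chi_i$. Here $N_0\to\infty$, $\lambda\to0$ and $\lambda\ge\theta^{-1/4}\rho\sqrt{h_0}$.

The proof of (17) applies uniformly to all bounded 1-Lipschitz functions. By Kantorovich duality, $\bar X$ can therefore be coupled with the original $X_T$ so that $\mathbb E|\bar X-X_T|\preceq\rho\sqrt{h_0}$. Take $\eta$ independent of this pair, and let $\chi'$ be $\chi$ with $X_T$ in place of $\bar X$. Then $|\chi-\chi'|\preceq\min(1,|\bar X-X_T|/\lambda)$, so
$$\mathbb E|\chi-\chi'|^2\preceq\theta^{1/4},$$
which tends to zero.

Moreover, $\chi'\to\nabla f(X_T)\cdot\eta$ almost surely, and $|\chi'|\le C(1+|X_T|^p)$. Hence $\chi\to\nabla f(X_T)\cdot\eta$ in $L^2$. In (18) we may thus replace $\chi$ by this limit, at the price of an error vanishing in $L^2$. The limit is centered with variance $\mathbb E|\nabla f(X_T)|^2$. The classical central limit theorem and part (i) finish the proof. □

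4.2. *Complexity analysis.* Part (i) shows that the interval $V_\varepsilon\pm\varepsilon$ contains $\mathbb Ef(X_T)$ with probability tending to one, uniformly over the class (2). No variance or bias constant has to be estimated.

The following lower bound is Bakhvalov's [2]; we include the short argument.

PROPOSITION 4.1. *Suppose that $X_T$ has a density bounded below on a cube. Every randomized algorithm using at most $n$ values of $f$ has root mean square error at least $c'n^{-1/2-1/d}$ for some smooth, compactly supported, 1-Lipschitz function $f$. The constant $c'>0$ does not depend on $n$.*

PROOF. Divide the cube into $m=\lceil(2n)^{1/d}\rceil^d$ equal cubes. In each, place a smooth nonnegative 1-Lipschitz bump $\varphi_i$ with $\mathbb E\varphi_i(X_T)\ge c''m^{-1-1/d}$. Take $f=\sum\pm\varphi_i$ with independent uniform signs.

Given the random choices of the algorithm and the values it has seen, at least $m/2$ signs are still independent and uniform. The conditional variance of $\mathbb Ef(X_T)$ is then at least $c''^2m^{-1-2/d}/2$. Some choice of signs therefore gives the stated error. □

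Let $\gamma_d$ be the infimum of the exponents $\gamma$ such that, for all $q,T,\Lambda,p$, root mean square error $\varepsilon$ can be reached on the class (2) with complexity $O(\varepsilon^{-\gamma})$. Theorem 4.1 and Proposition 4.1, applied to $X=W$, give the following.

COROLLARY 4.1. *For every $d\ge1$,*
$$\frac cd\le2-\gamma_d\le\frac4{d+2}.$$

4.3. *Asian options.* Let $S$ be an $m$-dimensional asset process with Lipschitz coefficients. The pair $(S_t,T^{-1}\int_0^tS_u\,du)$ solves a degenerate equation of the form (1) with $d=2m$. Theorem 4.1 therefore applies to fixed-strike and floating-strike Asian options on baskets. An error $1/n$ takes $O(n^{2-c/(2m)})$ operations, whereas [14] obtains $n^{7/3}$ in the one-dimensional Black–Scholes model.

**5. Conclusion.** For Lipschitz diffusions of any fixed dimension, degenerate or not, expectations of Lipschitz payoffs can be computed at a rate strictly better than that of Monte Carlo with exact samples. The best possible gain in the exponent is of order $1/d$.

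We have not determined $\gamma_d$ exactly. In particular, we do not know whether the lower bound $2d/(d+2)$ is attained. Our constant $c$ is very small and the constants $C$ grow with $d$, so the result is asymptotic, and we make no claim of practical efficiency.
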